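\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\DeclareMathOperator{\spn}{Span}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[Mordell--Weil in Moderate Dimension]{Mordell--Weil Theorems for
Cubic Hypersurfaces of Moderate Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cubic hypersurfaces, rational points, Mordell--Weil problem}
\subjclass[2020]{Primary 14G05, Secondary 11G35, 14J70}

\begin{abstract}
Manin asked whether the rational points on a smooth cubic hypersurface over
$\Q$ are finitely generated under secant and tangent constructions. We prove
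that they are in dimension $n \ge 9$, and that one generator is enough for
$n \ge 14$. Both statements were previously known for $n \ge 29$. We also show
that one generator need not be enough for $n \le 10$, and we give versions over
all number fields. The main tool is a local--global principle for sets closed
under the two constructions. Its only analytic input is the solubility of a
single cubic form in nine or ten variables.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a number field, and let $X \subset \PP^{n+1}$ be a smooth cubic
hypersurface over $k$. For $S \subseteq X(k)$, let $\spn(S)$ be the smallest
subset of $X(k)$ that contains $S$ and has the following property: if
$\ell \not\subset X$ is a $k$-line with $\ell \cdot X=P+Q+R$, and if $P$ and $Q$
belong to the subset, then so does $R$. Manin's Mordell--Weil problem
\cite{Manin} asks whether $X(k)=\spn(S)$ for a finite set $S$.

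For $k=\Q$ and $n \ge 48$, Papanikolopoulos and Siksek \cite{PS} proved that
$X(\Q)$ is the span of one point. Brandes and Dietmann \cite[Theorem A.1]{BD}
extended this to $n \ge 29$. Both proofs need rational points on intersections
of a cubic and a quadric, which the circle method supplies in $29$ variables
\cite{BDH}, and by recent work in $28$ \cite{Molla}. We avoid solving such
systems, and obtain the following.

\begin{thm}\label{thm:one}
If $k=\Q$ and $n \ge 14$, then $X(\Q)=\spn(A)$ for some $A \in X(\Q)$. If
$X(\R)$ is connected, then $A$ can be any rational point other than the finitely
many Eckardt points.
\end{thm}

Theorem~\ref{thm:span} below is a version for arbitrary number fields. If more
generators are allowed, the dimension can be lowered further.

\begin{thm}\label{thm:finite}
There is a finite set $S$ with $\spn(S)=X(k)$ in each of these cases:
\begin{enumerate}
\item[(i)] $k=\Q$ and $n \ge 9$;
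\item[(ii)] $n \ge 10$;
\item[(iii)] $n \ge 5$ and $X$ contains a $k$-line;
\item[(iv)] $n \ge 5$ and smooth cubic hypersurfaces of dimension $n-2$ over $k$
satisfy the Hasse principle.
\end{enumerate}
\end{thm}

The hypothesis in (iv) is conjectured to hold for all $n \ge 5$. In contrast,
there is little room to extend Theorem~\ref{thm:one}.

\begin{thm}\label{thm:examples}
Let $k=\Q$.
\begin{enumerate}
\item[(i)] For each $2 \le n \le 10$ there is a smooth $X$ such that $X(\Q)$ is
non-empty and is not the span of one point.
\item[(ii)] For each $2 \le n \le 12$ there is a smooth $X$, with $X(\R)$
connected, and a non-Eckardt point $A \in X(\Q)$ such that $\spn(A) \ne X(\Q)$.
\end{enumerate}
\end{thm}

So the optimal bound is between $11$ and $14$ for the first assertion of
Theorem~\ref{thm:one}, and is $13$ or $14$ for the second. We do not determine
these values, nor do we settle Manin's problem unconditionally for $n \le 8$.
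For surfaces, Siksek \cite{Siksek} had already shown that arbitrarily many
generators may be needed.

\subsection{Notation}
We assume $n \ge 5$ until Section~\ref{sec:examples}. Let $F=0$ be an equation
for $X$. We use the same letter for a point and a vector representing it, and
likewise for linear subspaces. The tangent hyperplane at $P \in X$ is $T_P$, and
$X_P=X \cap T_P$. Two points $P$, $Q \in X$ are \emph{transverse} if
$P \notin T_Q$ and $Q \notin T_P$. The line joining them then meets $X$ in a
third point
\begin{equation}\label{eqn:third}
P \circ Q=(\nabla F(Q) \cdot P)\, P-(\nabla F(P) \cdot Q)\, Q,
\end{equation}
which is transverse to both. The points transverse to a given $Q$ form a dense
Zariski open set, on which $P \mapsto P \circ Q$ is an involution.

\lq General\rq\ means outside a proper Zariski closed subset. Over a local
field, general points are dense among the points of a smooth irreducible
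variety. For $S \subseteq X(k)$ we write $\overline{S}$ for the closure of $S$
in the compact space $\prod_v X(k_v)$, where $v$ runs over all places. We call
$S$ \emph{saturated} if $\spn(S)=S$ and $S$ contains a non-Eckardt point.

\subsection{An outline of the proofs}
Let $S$ be saturated. In Section~\ref{sec:first} we show that $\overline{S}$ is
open. The main task is to prove that a rational point $D \in \overline{S}$ lies
in $S$. If $A \in S$, then a rational point on the cubic $X \cap T_A \cap T_D$
leads to a plane cubic $E \subset X$, with a node at $D$, that has infinitely
many points in $S$. (The same linear section is used in the study of
$R$-equivalence; see \cite{Madore} and \cite[Section 5]{Tian}.)

For a suitable affine parameter on $E$, the group law shows that $S \cap E$ is
stable under a reflection $s \mapsto -s-\mu$. Each general $P \in S$ matches $E$
with another nodal cubic, whose group law gives a different reflection.
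Composing the two gives a translation. These translations generate the whole
additive group $k$, because that can be tested $p$-adically. In
Section~\ref{sec:nodal} we deduce that $D \in S$.

Theorem~\ref{thm:finite} now follows by compactness. For Theorem~\ref{thm:one}
we must also show that $S$ is dense at every finite place when $n \ge 14$. This
is done in Section~\ref{sec:local}.

\section{Some Results on Cubic Forms}

Apart from the theorems of Hasse--Minkowski, Chevalley--Warning and Lang--Weil,
we use two arithmetic results.

\begin{thm}[Heath-Brown \cite{HB}, Browning and Vishe \cite{BV}, Hooley
\cite{Hooley}]\label{thm:circle}
A smooth cubic hypersurface of dimension at least $8$ over a number field has a
rational point. Smooth cubic hypersurfaces of dimension $7$ over $\Q$ satisfy
the Hasse principle.
\end{thm}

\begin{thm}[Koll\'ar \cite{Kollar}]\label{thm:Kollar}
A smooth cubic hypersurface of dimension at least $2$ with a $k$-point is
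unirational over $k$. In particular its $k$-points are Zariski dense.
\end{thm}

\section{Geometric Preliminaries}\label{sec:geometry}

\subsection{Tangent sections}
For $P \in X$ let $V_P$ be the $n$-dimensional vector space
$T_P/\langle P \rangle$. For $u \in T_P$ we have
\begin{equation}\label{eqn:tangent}
F(xP+u)=x\,\Pi_P(u)+F(u), \qquad \Pi_P(u)=\nabla F(u) \cdot P.
\end{equation}
The quadratic form $\Pi_P$ descends to $V_P$, where it is the second fundamental
form. The point $P$ is an \emph{Eckardt point} if $\Pi_P=0$. If the tangent line
at $P$ in the direction $u$ does not lie in $X$, its third point of intersection
with $X$ is
\[
\tau_P(u)=\Pi_P(u)\,u-F(u)\,P.
\]
This equals $P$ when $\Pi_P(u)=0$.

We need some standard facts, for which see \cite[Chapter 1]{Huybrechts} and
\cite[Section 4]{PS}. There are only finitely many Eckardt points. The Gauss map
$P \mapsto T_P$ is finite and birational onto the dual hypersurface $X^*$, which
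is not a cone. The kernel of its differential at $P$ is the radical of $\Pi_P$,
so $\Pi_P$ is non-degenerate for general $P$. The singular points of $X_P$ are
the finitely many $R$ with $T_R=T_P$. An irreducible hypersurface in
characteristic zero, other than a hyperplane, has non-zero second fundamental
form at a general point.

Finally, over any field, a linear space contained in a smooth cubic of dimension
$n$ has dimension at most $n/2$. As $n-2>n/2$, all linear sections of
codimension $1$ or $2$ are geometrically integral. In particular, if $P$ is not
Eckardt then $\tau_P$ is a birational map from $\PP(V_P)$ to $X_P$.

\subsection{Three collinear points}
The next lemma is the classical theorem on the satellite line of a plane cubic.

\begin{lem}\label{lem:satellite}
Let $P_1$, $P_2$ be transverse and let $P_3=P_1 \circ P_2$. Take a plane
containing these points, and let $u_i \in V_{P_i}$ be the direction in which it
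meets $T_{P_i}$. If the three points $\tau_{P_i}(u_i)$ are defined, then their
sum is $\ell \cdot X$ for a line $\ell \not\subset X$.
\end{lem}
\begin{proof}
We work in the plane. Let $z=0$ be the line through the $P_i$, and let $l_i=0$
be the tangent line at $P_i$. After scaling $l_1$ we have $F=l_1l_2l_3+zG$ with
$G$ quadratic. Comparing gradients at $P_i$ gives $G(P_i)=0$ for each $i$, so
$F=l_1l_2l_3+z^2m$ with $m$ linear. Since $F$ does not vanish identically on
$l_i=0$, the form $m$ is not a multiple of $l_i$, and $l_i=m=0$ is the point
$\tau_{P_i}(u_i)$. Take $\ell$ to be $m=0$.
\end{proof}

\subsection{Nodal plane cubics}
Call a two-dimensional subspace $\fm \subset V_P$ \emph{nodal} if $\Pi_P$ has
exactly two zeros $e$, $f$ in $\PP(\fm)$ over an algebraic closure, and
$F(e)F(f) \ne 0$. The corresponding plane through $P$ meets $X$ in an
irreducible cubic with a node at $P$. Its smooth points are $\tau_P(ze+f)$ with
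$z \ne 0$. Substituting a linear form in $u$ for $x$ in \eqref{eqn:tangent}, we
see that three of them are cut out by a line exactly when
\begin{equation}\label{eqn:law}
z_1z_2z_3=\kappa, \qquad \kappa=-F(f)/F(e).
\end{equation}

\begin{lem}\label{lem:reflection}
Let $S$ be saturated, let $P \in X(k)$, and let $\fm \subset V_P$ be nodal with
$k$-basis $u_0$, $u_1$. Suppose $\Pi_P(u_0) \ne 0$ and $\tau_P(u_0) \in S$, and
write
\[
\Pi_P(su_0+u_1)=\Pi_P(u_0)\,(s^2+\mu s+\nu).
\]
Then the set of $s \in k$ with $\Pi_P(su_0+u_1) \ne 0$ and
$\tau_P(su_0+u_1) \in S$ is stable under $s \mapsto -s-\mu$.
\end{lem}
\begin{proof}
This map is the automorphism of $\PP(\fm)$ that fixes $u_0$ and exchanges $e$
and $f$. If $u_0$ has coordinate $z_0$, it is therefore $z \mapsto z_0^2/z$. By
\eqref{eqn:law}, the tangent at $z_0$ produces the point $\kappa/z_0^2$, and
joining that point to $z$ produces $z_0^2/z$.
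\end{proof}

\subsection{Real components}\label{sub:real}
The real locus of a smooth real cubic hypersurface has at most two connected
components. When there are two, exactly one is two-sided, and a real line not
contained in the hypersurface meets that one in an even number of points,
counted with multiplicity; see \cite[Section 4]{PS}. Let $d$ be the number of
real places $v$ for which $X(k_v)$ is disconnected. Define
\[
\varepsilon : X(k) \longrightarrow (\Z/2\Z)^d
\]
by letting the $v$-coordinate of $\varepsilon(P)$ be $1$ exactly when $P$ is on
the two-sided component of $X(k_v)$. Then
$\varepsilon(P)+\varepsilon(Q)+\varepsilon(R)=0$ whenever $\ell \cdot X=P+Q+R$.

\section{Saturated Sets: First Properties}\label{sec:first}

In this section and the next, $S$ is saturated. Our first lemma is a weak form
of \cite[Proposition 5.1]{PS}, with essentially the same proof.

\begin{lem}\label{lem:section}
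If $A \in S$ is not Eckardt, then $S$ contains all smooth $k$-points of $X_A$.
\end{lem}
\begin{proof}
The points $\tau_A(u)$ with $\Pi_A(u) \ne 0$ form a dense Zariski open subset
$\cU$ of $X_A$. It is a rational variety, and $\cU(k) \subseteq S$. Let $R$ be a
smooth $k$-point of $X_A$. Then $T_R \ne T_A$ and $X_A$ is not a cone with
vertex $R$, so a general point of $X_A$ is transverse to $R$. Thus
$P \mapsto P \circ R$ is a birational involution of $X_A$. For general
$P \in \cU(k)$ we have $P \circ R \in \cU(k)$, whence $R \in S$.
\end{proof}

By continuity, if $P$, $Q \in \overline{S}$ are transverse at every place then
$P \circ Q \in \overline{S}$. The next lemma is in the spirit of
Swinnerton-Dyer's work \cite{SD} on weak approximation away from finitely many
places.

\begin{lem}\label{lem:open}
Let $A \in S$ be non-Eckardt. Every point of $\overline{S}$ lies in the interior
of $\overline{\spn(A,Q)}$ for some $Q \in S$. In particular $\overline{S}$ is
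open, and $S$ is Zariski dense.
\end{lem}
\begin{proof}
Let $I$ be the variety of pairs $(P,R)$ with $P$ a smooth point of $X_A$ and
$R \in X_P$. It is irreducible, and the maps $\tau_P$ make it birational to a
projective bundle over the rational variety $X_A$. So $I$ has a dense Zariski
open subset $\cW$, isomorphic to a Zariski open subset of affine space, such
that the second projection $\psi : \cW \to X$ maps $\cW(k)$ into $\spn(A)$.

The fibre of $I$ over $R$ is Zariski open in
\[
Z_R=\{P \in X_A \; : \; \nabla F(P) \cdot R=0\}.
\]
Now $I$ is smooth at $(P,R)$ unless $T_R=T_P$, and such pairs do not dominate
$X$. By generic smoothness, for general $R$ the scheme $Z_R$ is a complete
intersection of dimension $n-2$ with at worst isolated singularities. It is then
normal and connected, hence geometrically integral. Thus $\psi$ is dominant with
geometrically integral generic fibre.

By the Lang--Weil estimates and Hensel's lemma, there is a dense Zariski open
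$X^0 \subset X$ such that, for almost all $v$, every point of $X(k_v)$ reducing
into $X^0$ lies in $\psi(\cW(k_v))$. Let $R \in X(k_v)$ have reduction
$\tilde{R}$. Consider the points $\tilde{P}$ of the reduction of $X$ that are
transverse to $\tilde{R}$, with $\tilde{P}$ and $\tilde{P} \circ \tilde{R}$ both
in $X^0$. They form the complement of a proper subvariety of bounded degree, so
one of them is rational once the residue field is large. Lifting it, we find
that $R$ is the image of a $k_v$-point under the dominant map
\[
(w,w') \mapsto \psi(w) \circ \psi(w'),
\]
which we define where $\psi(w)$ and $\psi(w')$ are transverse. The source of
this map satisfies weak approximation. Therefore $\overline{\spn(A)}$ contains a
non-empty open set $\Omega=\prod_v \Omega_v$, with $\Omega_v=X(k_v)$ for $v$
outside a finite set $\Sigma_0$.

Now let $R \in \overline{S}$. Choose $P \in \Omega$ transverse to $R$ at every
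place, so that $P \circ R \in \overline{S}$. If $Q \in S$ is close enough to
$P \circ R$, then for $v \in \Sigma_0$ the point $R_v$ is transverse to $Q$ and
$Q \circ R_v \in \Omega_v$. Let $\Omega'_v$ be the closure of the set of points
$Q \circ P'$, with $P' \in \Omega_v$ transverse to $Q$. It is a neighbourhood of
$R_v$ for $v \in \Sigma_0$, and is $X(k_v)$ for the other $v$. Since
$\prod_v \Omega'_v \subseteq \overline{\spn(A,Q)}$, the lemma follows.
\end{proof}

In particular, each point of $\overline{S}$ can be approximated by general
points of $S$.

\begin{lem}\label{lem:indefinite}
There are a non-Eckardt point $A \in S$ and a smooth point $R \in S$ of $X_A$
such that $\Pi_R$ is non-zero on $T_A \cap T_R$ and takes both signs at every
real place.
\end{lem}
\begin{proof}
Let $v$ be real. Then $X$ contains a $k_v$-line $L_v$, because a smooth cubic
surface section has an odd number of lines. The Gauss map is non-constant on
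$L_v$. So for all but finitely many $P \in L_v(k_v)$, the direction of $L_v$ is
a zero of $\Pi_P$ outside the radical, and $\Pi_P$ takes both signs. For general
$A \in S$, the hyperplane $T_A$ meets each $L_v$ in a single point $R_v$, which
is not one of the exceptions. As $L_v \subset T_{R_v}$, we have
$T_{R_v} \ne T_A$, so $R_v$ is smooth on $X_A$. Since $X_A$ is rational, we can
take a general $R \in X_A(k)$ close to all the $R_v$. It lies in $S$ by
Lemma~\ref{lem:section}. The restriction of $\Pi_R$ to $T_A \cap T_R$ is the
second fundamental form of $X_A$ at a general point, so it is non-zero.
\end{proof}

\section{A Criterion for Membership}\label{sec:nodal}

\begin{prop}\label{prop:key}
Let $D \in X(k) \cap \overline{S}$, with $\Pi_D$ non-degenerate and isotropic
over $k$. Suppose there is $C \in S \cap T_D$ such that $D \notin T_C$ and
$\Pi_C$ is non-zero on $T_C \cap T_D$. Then $D \in S$.
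\end{prop}

The proof needs two lemmas.

\begin{lem}\label{lem:seed}
Under these hypotheses there is a nodal $k$-subspace $\fm \subset V_D$, on which
$\Pi_D$ is isotropic over $k$, whose plane cubic has infinitely many points in
$S$.
\end{lem}
\begin{proof}
Identify $V_D$ with $T_C \cap T_D$. As $\Pi_D(C)=\nabla F(C) \cdot D \ne 0$, we
have a decomposition $V_D=\langle C \rangle \oplus V'$, orthogonal for $\Pi_D$.
Let $\cQ \subset V'$ be the affine quadric $\Pi_D(y)=-\Pi_D(C)$. It is
irreducible, and $\cQ(k)$ is Zariski dense since $\Pi_D$ is isotropic. For
$y \in \cQ$ the vectors $e=C+y$ and $f=C-y$ are isotropic and not orthogonal,
and
\[
F(e)=\Pi_C(y)+F(y), \qquad F(f)=\Pi_C(y)-F(y).
\]
The form $\Pi_C$ is non-zero on $V'$ by assumption. So is $F$, because $X$
contains no linear space of dimension $n-2$. Being homogeneous, neither form
vanishes on $\cQ$. One is even and the other is odd, so they are linearly
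independent on $\cQ$. Hence $\kappa=-F(f)/F(e)$ is a non-constant function on
$\cQ$. Choose $y \in \cQ(k)$ so that $F(e)F(f) \ne 0$ and $\kappa$ is not a
root of unity, and let $\fm=\langle e,f \rangle$.

The point $C$ has coordinate $z=1$. By \eqref{eqn:law}, repeated tangent
constructions from $C$ give the points $z=\kappa^{(1-(-2)^j)/3}$ for $j \ge 0$,
and these are distinct.
\end{proof}

\begin{lem}\label{lem:additive}
Let $G \subseteq k$ be infinite, and let $\Lambda$ be the group of
$\lambda \in k$ such that $G+\lambda$ and $G$ differ by a finite set. If
$\Lambda$ is dense in $k \otimes \Q_p$ for every prime $p$, then
$k \setminus G$ is finite.
\end{lem}
\begin{proof}
The group $\Lambda$ spans $k$ over $\Q$, so it contains a lattice $\Lambda_0$ of
full rank. The $p$-primary component of the torsion group $k/\Lambda_0$ is
$(k \otimes \Q_p)/(\Lambda_0 \otimes \Z_p)$. The subgroup $\Lambda/\Lambda_0$
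maps onto each of these, and is the sum of its own primary components. Thus
$\Lambda=k$.

Call a coset of $\Z$ in $k$ \emph{pure} if it is contained in $G$ or disjoint
from $G$. As $1 \in \Lambda$, all but finitely many cosets are pure. If one
coset were disjoint from $G$, then by translation every coset would meet $G$ in
a finite set. All pure cosets would then miss $G$, and $G$ would be finite. So
$G$ contains every pure coset. By translation it omits only finitely many
elements of each remaining coset.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Take $\fm$ from Lemma~\ref{lem:seed}, let $E$ be its plane cubic, and let
$e \in \fm$ be a $k$-rational zero of $\Pi_D$. Choose a $k$-basis $u_0$, $u_1$
of $\fm$ with $\Pi_D(u_0) \ne 0$ and $\tau_D(u_0) \in S$, and put
$u(s)=su_0+u_1$. The set
\[
G=\{s \in k \; : \; \Pi_D(u(s)) \ne 0, \ \tau_D(u(s)) \in S\}
\]
is infinite. By Lemma~\ref{lem:reflection} it is stable under
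$s \mapsto -s-\mu_0$ for some $\mu_0 \in k$.

\emph{Step 1: moving the node.}
For $R \in X$ with $D \notin T_R$, let $\rho_R : V_D \to V_R$ be the linear map
that sends $u$ to the class of the unique vector of $u+\langle D \rangle$ lying
in $T_R$. We define a rational function $\mu$ on $X$, over $k$, by
\begin{equation}\label{eqn:mu}
\Pi_R(\rho_R u(s))=\Pi_R(\rho_R u_0)\,\bigl(s^2+\mu(R)s+\nu(R)\bigr).
\end{equation}
To see that this makes sense, let $R_t=\tau_D(u(t))$ be a smooth point of $E$
that is not a flex, with $t$ in any extension of $k$. This excludes finitely
many $t$. Then $D \notin T_{R_t}$ and $\rho_{R_t}u(t)=0$. The vector
$\rho_{R_t}u_0$ is the tangent direction of $E$ at $R_t$, so it is not a zero of
$\Pi_{R_t}$. For $R=R_t$ the left side of \eqref{eqn:mu} is thus a non-zero
multiple of $(s-t)^2$. Hence $\mu$ is regular at $R_t$ and
\begin{equation}\label{eqn:value}
\mu(R_t)=-2t.
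\end{equation}
The same computation shows that $\Pi_R(\rho_R u_0)$ and $\Pi_R(\rho_R e)$ are
non-zero for $R=R_t$, and therefore for general $R$.

If $R$ is transverse to $D$ then $\rho_R$ is an isomorphism. We claim that
$\rho_R \fm$ is nodal for general $R$. Let $Y$ be the section of $X$ by the
$\PP^3$ spanned by $E$ and $R$. The plane attached to $\rho_R \fm$ is the
tangent plane of $Y$ at $R$. For general $R$ the surface $Y$ is smooth away from
$E$, by Bertini's theorem. It is smooth wherever $E$ is, and also at $D$ because
$R \notin T_D$. The tangent section of a smooth cubic surface at a general point
is an irreducible nodal cubic, which proves the claim.

Fix a dense Zariski open $\cU \subset X$, defined over $k$ and stable under
$R \mapsto R \circ D$, whose points are transverse to $D$ and have all these
properties.

\emph{Step 2: translations.}
Let $P \in S \cap \cU$ and $Q=P \circ D$. For $u \in \fm$, the plane spanned by
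$D$, $P$ and $u$ meets $T_P$ and $T_Q$ in the directions $\rho_P u$ and
$\rho_Q u$. For $k$-rational $u$, the point $\tau_P(\rho_P u)$ lies in $S$
whenever it is defined. So Lemma~\ref{lem:satellite} gives
\begin{equation}\label{eqn:transfer}
\tau_D(u) \in S \quad \Longleftrightarrow \quad \tau_Q(\rho_Q u) \in S,
\end{equation}
provided all three points are defined. This holds for $u=u_0$, for $u=e$, and
for all but finitely many $u \in \PP(\fm)(k)$.

We may therefore apply Lemma~\ref{lem:reflection} to $\rho_Q \fm \subset V_Q$.
It shows that, up to a finite set, $G$ is stable under $s \mapsto -s-\mu(Q)$.
Composing with the first reflection, and defining $\Lambda$ as in
Lemma~\ref{lem:additive}, we obtain
\begin{equation}\label{eqn:translation}
\mu(P \circ D)-\mu_0 \in \Lambda \qquad \text{for all } P \in S \cap \cU.
\end{equation}

\emph{Step 3: $p$-adic density.}
Fix a prime $p$. For each $v \mid p$ take $t_v \in k_v$ outside the finite set
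excluded in Step 1, and take $Q_v \in \cU(k_v)$ very close to $R_{t_v}$. Since
$R_{t_v} \in T_D$ and $D \notin T_{R_{t_v}}$, formula \eqref{eqn:third} shows
that $Q_v \circ D$ is very close to $D$. Now $\overline{S}$ is open and contains
$D$. So there are $P \in S$ arbitrarily close to $Q_v \circ D$ at all
$v \mid p$. These $P$ lie in $\cU$, and $P \circ D$ is close to $Q_v$. By
\eqref{eqn:value} and \eqref{eqn:translation}, the closure of $\Lambda$ in
$k \otimes \Q_p$ contains $(-2t_v-\mu_0)_{v \mid p}$. Hence $\Lambda$ is dense
there, and Lemma~\ref{lem:additive} shows that $k \setminus G$ is finite.

\emph{Step 4: reaching the node.}
Fix $P$ and $Q$ as in Step 2. By \eqref{eqn:transfer}, all but finitely many
rational points on the nodal cubic attached to $\rho_Q \fm$ lie in $S$. By
\eqref{eqn:law}, its smooth point $\tau_Q(\rho_Q e)$ is the third point on the
line through two of these, so it lies in $S$ too. Taking $u=e$ in
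\eqref{eqn:transfer}, we find $D=\tau_D(e) \in S$.
\end{proof}

\section{Tangent Constructions over $p$-adic Fields}\label{sec:local}

Let $K=k_v$ for a finite place $v$, and let $\pi$ be a uniformizer.

\begin{prop}\label{prop:local}
Suppose $n \ge 14$. Let $\Sigma \subseteq X(K)$ be a closed set with non-empty
interior, such that $\tau_P(u) \in \Sigma$ for all $P \in \Sigma$ and all
$K$-rational $u \in V_P$ with $\Pi_P(u) \ne 0$. Then $\Sigma=X(K)$.
\end{prop}

We deduce this from a lemma about forms. Its proof is a descent on lattices, as
in the classical proof that a $p$-adic cubic form in ten variables has a zero.
The number $13=3^2+2^2$ is the one that appears in Artin's conjecture for a
cubic and a quadratic form, which Zahid \cite{Zahid} proved for residue fields
with more than $293$ elements. Our extra hypothesis allows a short argument for
every residue field.

\begin{lem}\label{lem:lattice}
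Let $q$ be a non-degenerate quadratic form and $c$ a cubic form on an
$n$-dimensional $K$-vector space $V$. Let $\cA \subset V^*$ be a bounded set of
linear forms that contains $0$ and spans $V^*$, and put $c_a=c+aq$. Suppose that
for every $a \in \cA$ and every zero $u \in V$ of $c_a$ there is $b \in \cA$
with
\begin{equation}\label{eqn:rule}
\nabla c_a(u)=q(u)\,(a-b).
\end{equation}
Then $n \le 13$.
\end{lem}
\begin{proof}
Let $M \subset V$ be a lattice and let $i$, $j \in \Z$. Call $(M,i,j)$
\emph{admissible} if the forms $\pi^{-i}a$ (for all $a \in \cA$), $\pi^{-j}q$
and $\pi^{-i-j}c$ have integral coefficients with respect to a basis of $M$.
Such triples exist because $\cA$ is bounded. Given one, write $\bar{a}$,
$\bar{q}$, $\bar{c}$ for the reductions of these forms on $M/\pi M$, and let
$\bar{c}_a=\bar{c}+\bar{a}\bar{q}$. For every zero $u \in M/\pi M$ of
$\bar{c}_a$ there is $b \in \cA$ with
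\begin{equation}\label{eqn:rulebar}
\nabla \bar{c}_a(u)=\bar{q}(u)\,(\bar{a}-\bar{b}).
\end{equation}
Indeed, if the gradient vanishes we take $b=a$. Otherwise we lift $u$ by
Hensel's lemma and apply \eqref{eqn:rule}. We now construct another admissible
triple.

\emph{Case 1: $\bar{a}=0$ for all $a \in \cA$.}
Let $T \subseteq M/\pi M$ be the set of zeros of $\bar{c}$. They are all
singular, by \eqref{eqn:rulebar}. A cubic form vanishes on the span of two
singular zeros, so $T$ is a subspace. As both $\bar{c}$ and $\nabla \bar{c}$
vanish at every point of $T$, the restriction of $\bar{c}$ to $T$ is the zero
polynomial. By Chevalley--Warning, applied to a complement, $T$ has codimension
at most $3$. Let $M'$ be the preimage of $T$ in $M$. Then $(M',i+1,j)$ is
admissible.

\emph{Case 2: $\bar{a} \ne 0$ for some $a \in \cA$.}
Let $T$ be the set of common zeros of $\bar{q}$ and $\bar{c}$ in $M/\pi M$. By
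\eqref{eqn:rulebar}, each $e \in T$ is a singular zero of every $\bar{c}_a$. We
claim that also $\nabla \bar{q}(e)=0$. Suppose not. Since
\[
0=\nabla \bar{c}_a(e)-\nabla \bar{c}(e)=\bar{a}(e)\,\nabla \bar{q}(e),
\]
we have $\bar{a}(e)=0$ for all $a \in \cA$. So \eqref{eqn:rulebar} gives
$\nabla \bar{c}_a(u) \cdot e=0$ at every zero $u$ of $\bar{c}_a$. For any
$x \in M/\pi M$,
\[
\bar{c}_a(x+se)=\bar{c}_a(x)+s\,\nabla \bar{c}_a(x) \cdot e.
\]
If the coefficient of $s$ were non-zero, solving for $s$ would give a zero $u$
with $\nabla \bar{c}_a(u) \cdot e \ne 0$. Hence
$\nabla \bar{c}_a(x) \cdot e=0$ for all $x$ and $a$. Subtracting the case $a=0$
gives $\bar{a}(x)\,(\nabla \bar{q}(e) \cdot x)=0$ for all $x$. This is
impossible when $\bar{a} \ne 0$, as a vector space is not the union of two
proper subspaces. The claim is proved.

It follows as in Case 1 that $T$ is a subspace on which $\bar{q}$ and $\bar{c}$
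are both the zero polynomial. Its codimension is at most $5$, by
Chevalley--Warning. If $M'$ is its preimage, then $(M',i,j+1)$ is admissible.

Now start from an admissible triple with lattice $M_0$ and repeat the
construction indefinitely. We obtain triples $(M,i,j)$ with $3i+5j \to \infty$,
for which the length $h$ of $M_0/M$ satisfies $h \le 3i+5j+O(1)$. With respect
to a basis of $M$, the determinant of $n$ fixed independent elements of $\cA$
has valuation $h+O(1)$, and the determinant of $q$ has valuation $2h+O(1)$.
Admissibility thus gives $ni \le h+O(1)$ and $nj \le 2h+O(1)$. Therefore
\[
n(3i+5j) \le 13h+O(1) \le 13(3i+5j)+O(1),
\]
and $n \le 13$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
As $\Sigma$ is closed, it contains every smooth $K$-point of $X_P$ whenever
$P \in \Sigma$ is not Eckardt. Suppose $\Sigma \ne X(K)$, and choose a general
$D \in X(K) \setminus \Sigma$. Then $\Pi_D$ is non-degenerate, $D$ is transverse
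to all Eckardt points, and $T_P \ne T_D$ for $P \ne D$. It follows that
$D \notin T_P$ for all $P \in \Sigma$.

Fix a non-Eckardt $P_0 \in \Sigma$. Let $V=T_D \cap T_{P_0}$, and let $q$, $c$
be the restrictions of $\Pi_D$, $F$ to $V$. For $P \in \Sigma$ we have
\[
T_P \cap T_D=\{a_P(u)D+u \; : \; u \in V\}, \qquad
a_P(u)=-\frac{\nabla F(P) \cdot u}{\nabla F(P) \cdot D}.
\]
Let $\cA$ be the set of $a_P$ with $P \in \Sigma$ non-Eckardt. It contains
$a_{P_0}=0$, and is bounded since $\Sigma$ is compact. It spans $V^*$, since
$\Sigma$ is Zariski dense and $X$ is not a cone.

Let $a=a_P \in \cA$ and let $u$ be a zero of $c_a$. If $u$ is singular then
\eqref{eqn:rule} holds with $b=a$. Otherwise $C=a(u)D+u$ is a smooth point of
$X_P \cap T_D$, hence of $X_P$, and so $C \in \Sigma$. It is not Eckardt,
because it lies on $T_D$. Differentiating \eqref{eqn:tangent} gives
$\nabla F(C) \cdot D=q(u)$ and
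\[
\nabla F(C)|_V=a(u)\nabla q(u)+\nabla c(u)=\nabla c_a(u)-q(u)\,a.
\]
Thus \eqref{eqn:rule} holds with $b=a_C$. Lemma~\ref{lem:lattice} now gives
$n \le 13$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:one} and~\ref{thm:finite}}

\subsection{A local--global principle}

\begin{thm}\label{thm:lg}
Let $n \ge 5$ and let $S$ be saturated. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] smooth cubic hypersurfaces of dimension $n-2$ over $k$ satisfy the
Hasse principle;
\item[(b)] $S$ contains a non-Eckardt point of some $k$-line $L \subset X$.
\end{enumerate}
Then $S=X(k) \cap \overline{S}$.
\end{thm}
\begin{proof}
Let $D_0 \in X(k) \cap \overline{S}$, and take $A$, $R$ from
Lemma~\ref{lem:indefinite}. Choose a general $R' \in S$ close to $R$. Then
$R' \circ D_0 \in \overline{S}$, so we can choose $P \in S$ close to
$R' \circ D_0$. The point $D=P \circ D_0$ belongs to $\overline{S}$ and is close
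to $R'$. It is enough to show that $D \in S$. By construction we may suppose
that $D$ is general, and as close to $R$ as we wish at any fixed finite set of
places.

In particular $\Pi_D$ is non-degenerate, and indefinite at all real places.
Since $n \ge 5$, it is isotropic over $k$. It remains to find the point $C$
required by Proposition~\ref{prop:key}.

Suppose (a) holds, and let $Y=X \cap T_A \cap T_D$. The hyperplanes whose
intersection with $X_A$ is singular lie in a proper Zariski closed cone with
vertex $T_A$ in the dual projective space. The irreducible hypersurface $X^*$ is
not a cone, so it is not contained in this set. Hence $Y$ is smooth.

Let $v$ be a place of good reduction for $X$. The reduction of $Y$ is a linear
section of codimension $2$, and so is geometrically integral. By Lang--Weil and
Hensel's lemma, $Y(k_v) \ne \emptyset$ outside a finite set of places that does
not depend on $D$. To treat that set, note that $X \cap T_A \cap T_R$ has the
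smooth $k$-point $\tau_R(u)$, for any $k$-rational $u \in T_A \cap T_R$ with
$\Pi_R(u) \ne 0$. As $D$ is close to $R$, the implicit function theorem gives
$Y(k_v) \ne \emptyset$ at the remaining places.

By (a) and Theorem~\ref{thm:Kollar}, we can now choose a general $C \in Y(k)$.
It is a smooth point of $X_A$, so $C \in S$ by Lemma~\ref{lem:section}. The form
$\Pi_D$ is non-zero on $T_A \cap T_D \cong V_D$, so it does not vanish on the
irreducible cubic $Y$. Thus $\Pi_D(C) \ne 0$, which means $D \notin T_C$.
Finally, $\Pi_C$ is non-zero on $T_C \cap T_A \cap T_D$, where it is the second
fundamental form of $Y$.

Suppose (b) holds. The line $L$ lies in the tangent section at each of its
points, so by Lemma~\ref{lem:section} all but finitely many points of $L(k)$ are
in $S$. As $D$ is general, $T_D$ meets $L$ in a single point $C$, which lies in
$S$ and is not Eckardt. If $D \in T_C$, then the line $CD$ lies in $X$. But the
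lines of $X$ through a non-Eckardt point sweep out a set of dimension at most
$n-2$. Letting the point vary on $L$ gives dimension at most $n-1$, so
$D \notin T_C$. Lastly, for each non-Eckardt $C' \in L$, the form $\Pi_{C'}$
vanishes on at most two hyperplanes of $T_{C'}$. The hyperplanes of $\PP^{n+1}$
containing one of these, for some $C'$, form a family of dimension at most $2$.
A general $T_D$ is not among them, so $\Pi_C$ is non-zero on $T_C \cap T_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Theorem~\ref{thm:circle}, cases (i) and (ii) are included in (iv). We may
assume $X(k) \ne \emptyset$. Using Theorem~\ref{thm:Kollar}, choose a
non-Eckardt $A \in X(k)$, taking it on the given line in case (iii). Apply
Lemma~\ref{lem:open} to the saturated set $X(k)$. As $\overline{X(k)}$ is
compact, there are $Q_1,\dotsc,Q_r \in X(k)$ such that
$S=\spn(A,Q_1,\dotsc,Q_r)$ satisfies $X(k) \subseteq \overline{S}$.
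Theorem~\ref{thm:lg} gives $S=X(k)$.
\end{proof}

\subsection{Dimension at least fourteen}
Recall the integer $d$ and the map $\varepsilon$ from Section~\ref{sub:real}.

\begin{thm}\label{thm:span}
Let $n \ge 14$, and let $S_0 \subseteq X(k)$ contain a non-Eckardt point. Then
$\spn(S_0)$ is the set of $P \in X(k)$ such that $\varepsilon(P)$ lies in the
subgroup generated by $\varepsilon(S_0)$. Moreover, $X(k)$ is non-empty and is
the span of at most $\max(1,d)$ points.
\end{thm}
\begin{proof}
Let $S=\spn(S_0)$. By Lemmas~\ref{lem:open} and~\ref{lem:indefinite} there is
$B \in S$ with $\Pi_B$ non-degenerate and indefinite at all real places, hence
isotropic over $k$. Since $X_B$ is irreducible, there is a $k$-rational
$e \in V_B$ with $\Pi_B(e)=0$ and $F(e) \ne 0$. At every place,
$\tau_B(u) \to B$ as $u \to e$.

If $P \in \overline{S}$, and $u_w \in V_{P_w}$ satisfies $\Pi_{P_w}(u_w) \ne 0$
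for each place $w$, then $(\tau_{P_w}(u_w))_w \in \overline{S}$. To see this,
approximate $P$ by $P' \in S$, and then approximate the $u_w$ by a $k$-rational
vector of $T_{P'}$.

Fix a finite place $v$. For $P \in X(k_v)$ let $[P]$ be the point of
$\prod_w X(k_w)$ that equals $P$ at $v$ and $B$ elsewhere. The set $\Sigma$ of
$P$ with $[P] \in \overline{S}$ is open, closed and non-empty. Letting
$u_w \to e$ for $w \ne v$, we see that $\Sigma$ satisfies the hypothesis of
Proposition~\ref{prop:local}. So $\Sigma=X(k_v)$.

Let $R \in \overline{S}$ be transverse to $B$ at every place, and put
$Q=B \circ R \in \overline{S}$. For any $R' \in X(k_v)$ transverse to $Q_v$, the
point $[Q_v \circ R'] \circ Q$ lies in $\overline{S}$. It equals $R'$ at $v$
and agrees with $R$ elsewhere. Such pairs $(R,R')$ are dense in
$\overline{S} \times X(k_v)$, so membership of $\overline{S}$ does not depend on
the $v$-component.

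This holds for every finite $v$, and $\overline{S}$ is open and closed. Hence
$\overline{S}$ is the preimage of a union of connected components of
$\prod_{w \mid \infty} X(k_w)$. These components are indexed by $(\Z/2\Z)^d$,
and those that occur correspond to $\varepsilon(S)$. Composing transverse points
of two components shows that $\varepsilon(S)$ is a subgroup. By
Section~\ref{sub:real} it is the subgroup generated by $\varepsilon(S_0)$. The
first assertion now follows from Theorems~\ref{thm:circle} and~\ref{thm:lg}.

By Theorems~\ref{thm:circle} and~\ref{thm:Kollar} the set $X(k)$ is itself
saturated. So $\varepsilon(X(k))$ is a subgroup, and $X(k)$ is dense in each
component that it meets. We can therefore choose at most $\max(1,d)$ non-Eckardt
rational points, and at least one, whose images generate this subgroup. They
span $X(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
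Apply Theorem~\ref{thm:span} with $k=\Q$. Here $d \le 1$, and $d=0$ if $X(\R)$
is connected.
\end{proof}

\section{Proof of Theorem~\ref{thm:examples}}\label{sec:examples}

Both obstructions are $7$-adic. Let $N$ be a ternary cubic form over $\Z$ whose
reduction modulo $7$ is the norm form of $\F_{343}/\F_7$, and put
\[
c(\xi,\eta,\zeta)=N(\xi)+7N(\eta)+49N(\zeta).
\]
This is the usual anisotropic form in nine variables. Similar forms are used in
\cite{BD} to construct cubics without lines. We write down each example in the
largest dimension. For smaller $n$ we set some variables equal to zero, keeping
$\xi$ and $x$ in (i), and keeping $x$ and $r_1$ in (ii).

The elements of norm $1$ in $\F_{343}$ form a cyclic group of order $57$. Let
$\chi(\xi)=\xi^{19}$, a character of order $3$ on this group.

\begin{lem}\label{lem:character}
Suppose an $\F_7$-line meets the affine surface $N(\xi)=1$ in the three
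$\F_7$-points $\xi_1$, $\xi_2$, $\xi_3$, counted with multiplicity. Then
$\chi(\xi_1\xi_2\xi_3)=1$.
\end{lem}
\begin{proof}
Parametrize the line as $\xi=\gamma(t-\theta)$ with $t \in \F_7$, where
$\gamma$, $\theta \in \F_{343}$ and $\gamma \ne 0$. As polynomials in $t$,
\[
N(\gamma)N(t-\theta)-1=N(\gamma)(t-t_1)(t-t_2)(t-t_3).
\]
Putting $t=\theta$ gives $\xi_1\xi_2\xi_3=\gamma^3/N(\gamma)=\gamma^{-54}$, and
$54 \cdot 19=3 \cdot 342$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(i)]
Consider the forms in twelve variables
\[
F=c(\xi,\eta,\zeta)-x^3+7x(r_1^2+r_2^2)+343\,G,
\]
where $G$ is a cubic form over $\Z_{(7)}$. By Hensel's lemma there are
$\xi_1$, $\xi_2 \in \Z^3$ with $N(\xi_j) \equiv 1 \pmod{343}$ whose reductions
have different values of $\chi$. Let $A_j$ be the point with $\xi=\xi_j$, $x=1$
and all other coordinates zero. As $A_1$ and $A_2$ are distinct modulo $7$, we
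can choose $G$ so that $F(A_1)=F(A_2)=0$. The resulting $F$ are Zariski dense
among the cubic forms vanishing at $A_1$ and $A_2$, so we may take $X$ smooth.

Represent rational points of $X$ by primitive vectors. Say that a point has type
I if $(\xi,x) \not\equiv 0 \pmod 7$. Then $x$ is a $7$-adic unit and $\xi/x$
reduces to an element of norm $1$, so $\chi$ is defined at the point. The other
points have type II. For these, reducing $F$ modulo $49$ gives
$\eta \equiv 0 \pmod 7$. If also $r_1 \equiv r_2 \equiv 0$, then reducing modulo
$343$ gives $\zeta \equiv 0$, contrary to primitivity. So $r_1^2+r_2^2$ is a
unit at every point of type II.

For a cube root of unity $\omega \in \F_7$, let $S_\omega$ consist of the points
of type II together with the points of type I at which $\chi=\omega$. We claim
that $\spn(S_\omega)=S_\omega$. This suffices, since every rational point lies
in some $S_\omega$, and no $S_\omega$ contains both $A_1$ and $A_2$.

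Let $\ell \cdot X=P+Q+R$ with $P$, $Q \in S_\omega$ and $R$ of type I. Suppose
first that the reduction of $\ell$ projects onto a line in the space with
coordinates $(\xi:x)$. Then all three points have type I. The image line is not
contained in the surface $N(\xi)=x^3$, which has no $\F_7$-point with $x=0$.
Lemma~\ref{lem:character} gives $\chi(R)=\omega^{-2}=\omega$.

Otherwise all points of type I on $\ell$ have the same image, and we are done
unless $P$ and $Q$ both have type II. But if $P$ has type II then
\[
\nabla F(R) \cdot P \equiv 0 \pmod 7, \qquad
\nabla F(P) \cdot R \equiv 7\,x(R)\,\bigl(r_1(P)^2+r_2(P)^2\bigr) \pmod{49}.
\]
Dividing \eqref{eqn:third} by $7$, we see that $Q=P \circ R$ has type I. The
claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(ii)]
Write $w=(\xi,\eta,\zeta)$ and $\varphi(r)=r_1^2+r_2^2+7(r_3^2+r_4^2)$. Consider
the forms in fourteen variables
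\[
F=x\,\varphi(r)+c(w)+343\,G,
\]
where $G$ is a cubic form over $\Z_{(7)}$ with no terms in $r_1^3$ or $x^3$.
They vanish at the coordinate points $A$ and $D$ corresponding to $r_1$ and $x$,
and they are dense among the real cubic forms vanishing at these two points. So
we can arrange that $X$ is smooth, $X(\R)$ is connected, and $A$ is not Eckardt.

Using the $7$-adic absolute value, put $\lVert r \rVert=|\varphi(r)|^{1/2}$ and
$\lVert w \rVert=|c(w)|^{1/3}$. These are weighted maximum norms, and so is
$\lVert (x,r,w) \rVert=\max(|x|,\lVert r \rVert,\lVert w \rVert)$. Every term of
$F$ is at most the cube of this norm in absolute value, and the terms of
$343\,G$ are strictly smaller. The corresponding bounds hold for the terms of
$\nabla F(P) \cdot R$. Let
\[
S=\{(x,r,w) \in X(\Q) \; : \; |x| \le \max(\lVert r \rVert,\lVert w \rVert)\}.
\]
Then $A \in S$ and $D \notin S$. At a point $P \in S$ we have
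$\lVert r \rVert=\lVert P \rVert$, for otherwise $c(w)$ would dominate the rest
of $F(P)$.

Let $P \in S$ and $R \in X(\Q) \setminus S$. The term $x(R)\varphi(r(P))$
dominates $\nabla F(P) \cdot R$, and $x\varphi+c$ is linear in $x$. Hence
\[
|\nabla F(P) \cdot R|=\lVert P \rVert^2\,\lVert R \rVert, \qquad
|\nabla F(R) \cdot P|<\lVert R \rVert^2\,\lVert P \rVert.
\]
The third point of $X$ on the line $PR$ is given by \eqref{eqn:third}, and these
estimates show that it lies outside $S$. So $\spn(S)=S$, and therefore
$D \notin \spn(A)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} J. Brandes and R. Dietmann,
\emph{Rational lines on cubic hypersurfaces},
Math. Proc. Cambridge Philos. Soc. \textbf{171} (2021), 99--112;
arXiv:1809.08041.

\bibitem{BDH} T. D. Browning, R. Dietmann and D. R. Heath-Brown,
\emph{Rational points on intersections of cubic and quadric hypersurfaces},
J. Inst. Math. Jussieu \textbf{14} (2015), 703--749.

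\bibitem{BV} T. D. Browning and P. Vishe,
\emph{Cubic hypersurfaces and a version of the circle method for number fields},
Duke Math. J. \textbf{163} (2014), 1825--1883.

\bibitem{HB} D. R. Heath-Brown,
\emph{Cubic forms in ten variables},
Proc. London Math. Soc. (3) \textbf{47} (1983), 225--257.

\bibitem{Hooley} C. Hooley,
\emph{On nonary cubic forms},
J. Reine Angew. Math. \textbf{386} (1988), 32--98.

\bibitem{Huybrechts} D. Huybrechts,
\emph{The Geometry of Cubic Hypersurfaces},
Cambridge University Press, 2023.

\bibitem{Kollar} J. Koll\'ar,
\emph{Unirationality of cubic hypersurfaces},
J. Inst. Math. Jussieu \textbf{1} (2002), 467--476.

\bibitem{Madore} D. A. Madore,
\emph{\'Equivalence rationnelle sur les hypersurfaces cubiques sur les corps
$p$-adiques},
Manuscripta Math. \textbf{110} (2003), 171--185.

\bibitem{Manin} Yu. I. Manin,
\emph{Cubic Forms: Algebra, Geometry, Arithmetic},
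second edition, North-Holland, 1986.

\bibitem{Molla} E. A. Molla,
\emph{Rational points on intersections of cubic and quadric hypersurfaces in 28
variables}, arXiv:2612.04433.

\bibitem{PS} S. Papanikolopoulos and S. Siksek,
\emph{A Mordell--Weil theorem for cubic hypersurfaces of high dimension},
Algebra Number Theory \textbf{11} (2017), 1953--1965; arXiv:1605.02787.

\bibitem{Siksek} S. Siksek,
\emph{On the number of Mordell--Weil generators for cubic surfaces},
J. Number Theory \textbf{132} (2012), 2610--2629.

\bibitem{SD} P. Swinnerton-Dyer,
\emph{Weak approximation and $R$-equivalence on cubic surfaces},
in: Rational Points on Algebraic Varieties, Progr. Math. \textbf{199},
Birkh\"auser, 2001, 357--404.

\bibitem{Tian} Z. Tian,
\emph{Hasse principle for three classes of varieties over global function
fields}, arXiv:1505.06548.

\bibitem{Zahid} J. Zahid,
\emph{Simultaneous zeros of a cubic and quadratic form},
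J. London Math. Soc. (2) \textbf{84} (2011), 612--630.

\end{thebibliography}

\end{document}
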